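\documentclass{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Necessary and sufficient conditions for critical velocity averaging}
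\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the hyperbolic-parabolic operators $\partial_t+\abf(v)\cdot\nabla_x-\bbf(v):D_x^2$ for which the critical velocity averaging lemma holds. No smoothness of the coefficients and no condition on the rank of $\bbf$ is assumed. Nondegeneracy of the symbol is not sufficient, even for smooth coefficients. It becomes sufficient for $\bbf\in C^\sigma$ if each velocity derivative in the source is paid for with $1/\sigma$ spatial derivatives, and this rate is optimal. The averaging lemmas allow stochastic forcing and, locally, rough heterogeneous drifts.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies when the \textit{velocity averages}
\begin{equation}\label{avg}
\varrho_n(t,x)=\int_\R f_n(t,x,v)\eta(v)\,dv
\end{equation}
form a relatively compact sequence. Here $(t,x,v)\in\R\times\R^N\times\R$, and $(f_n)$ is a bounded sequence in $L^p$ of solutions to
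\begin{equation}\label{eq}
\LL f_n\stackrel{\text{def}}{=}\frac{\partial f_n}{\partial t}+\dv_x(\abf f_n)-\bbf(v):D_x^2f_n=\Lambda_n,
\end{equation}
where $\bbf(v)$ is a symmetric nonnegative matrix and the source $\Lambda_n$ may contain a white noise. Except in Theorem \ref{thm.local}, the drift $\abf$ depends only on $v$. Equations of this type are the kinetic formulations of degenerate convection-diffusion equations; see \textsc{P.-L. Lions--B. Perthame--E. Tadmor} \cite{LPT} and \textsc{G.-Q. Chen--B. Perthame} \cite{CP}. The basic hypothesis is that the symbol
\[
L(\xi,v)=i(\tau+\abf(v)\cdot\kappa)+\kappa\cdot\bbf(v)\kappa,\qquad \xi=(\tau,\kappa),
\]
satisfies the \textit{nondegeneracy condition}
\begin{equation}\label{nd}
\big|\{v;\ \eta(v)\ne0\text{ and }L(\xi,v)=0\}\big|=0\quad\text{for all }\xi\neq0.
\end{equation}

For $\bbf\equiv0$, the theory goes back to \textsc{V. I. Agoshkov} \cite{A}, \textsc{F. Golse} \textit{et al.} \cite{GLPS}, and \textsc{R. J. DiPerna--P.-L. Lions--Y. Meyer} \cite{DLM}. In that case \eqref{nd} gives compactness even for \textit{critical} sources, which carry a full derivative in $(t,x)$ and any number of derivatives in $v$; see \cite{LPT} and \textsc{B. Perthame--P. E. Souganidis} \cite{PS}. The closest results for $\bbf\not\equiv0$ are the following.
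\begin{itemize}
\item An averaging lemma for general smooth $\bbf$ under \eqref{nd} is stated in \cite[Theorem C]{LPT}, without proof (see the discussion in \cite{EMM}). \textsc{E. Tadmor--T. Tao} \cite{TT} and \textsc{B. Gess--M. Hofmanov\'a} \cite{GH} obtain Sobolev regularity under quantitative hypotheses on $L$ and $\partial_vL$.
\item \textsc{J. F. Nariyoshi} \cite{N} treats critical and stochastic sources. His coefficients have as many derivatives in $v$ as the source. His main theorem requires the range of $\bbf(v)$ to be either $\{0\}$ or one fixed subspace, and the boundary of $\{\bbf=0\}$ to be null (``nontransiency''). He asks whether such a lemma can hold when $\bbf$ vanishes on a Cantor set of positive measure.
\item \textsc{M. Erceg--M. Mi\v sur--D. Mitrovi\'c} \cite{EMM} allow matrices of varying rank and rough heterogeneous drifts. They need $p>2$, and their source has one derivative in $v$, accompanied by at most half a derivative in $(t,x)$. \textsc{M. Erceg--K. H. Karlsen--D. Mitrovi\'c} \cite{EKM} reach $p>1$ and stochastic sources when $\bbf\equiv0$, and leave the second-order case for future work.
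\end{itemize}

Our results, which hold for all $1<p<\infty$, are these.
\begin{enumerate}
\item[(i)] The critical averaging lemma holds \textit{if and only if} \eqref{nd} holds and each set $\{v;\ \bbf(v)\kappa=0\}$ satisfies a nontransiency condition (Theorems \ref{thm.crit} and \ref{thm.nec}). The coefficients need only lie in $L^{p'}_\loc$, however many velocity derivatives the source has. In particular, the answer to Nariyoshi's question is negative.
\item[(ii)] If $\bbf\in C^\sigma$, then \eqref{nd} alone suffices for sources with $\ell$ derivatives in $v$ and $1-\ell/\sigma$ derivatives in $(t,x)$. This exponent cannot be increased (Theorems \ref{thm.sub} and \ref{thm.sharp}).
\item[(iii)] Both averaging lemmas have local versions with a rough drift $\abf(t,x,v)$ (Theorem \ref{thm.local}).
\end{enumerate}

Several of our tools come from earlier work. The splitting of the average and the interpolation with $L^2$ follow \cite{DLM,PS,TT}, here in a resolvent form like that of \textsc{F. Golse--L. Saint-Raymond} \cite{GS}. The Marcinkiewicz--Lizorkin theorem was applied in coordinates diagonalizing $\bbf(v)$ in \cite{N,EMM}. The weight $E$ of Section \ref{sec.global} and the treatment of the noise are taken from \cite{N}, which builds on \cite{GH}. Disposing of velocity derivatives by a density argument is familiar from microlocal defect measures; see \textsc{P. G\'erard} \cite{G} and \textsc{M. Lazar--D. Mitrovi\'c} \cite{LM}. What we add is a measurable stratification of the velocities, a way of restricting the equation to each stratum, and the matching counterexamples.

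\section{Main results}

\subsection{An illustrative example}
Let $N=1$ and $\abf(v)=v$, so that \eqref{nd} holds. Let $\bbf\geq0$ be smooth, and suppose that $A=\{v\in[0,1];\ \bbf(v)=0\}$ is nowhere dense and has positive measure. Cut $[0,1]$ into $n$ equal intervals. Since $\bbf$ is positive somewhere in each of them, there is a bounded $G_n\geq0$ such that $\bbf G_n$ and $v1_A$ have the same integral over each. Hence $v1_A-\bbf G_n=V_n'$ with $|V_n|\le1/n$. The function $f_n=e^{i\lambda x}(1_A-i\lambda^{-1}G_n)$ solves
\[
\LL f_n=\frac{\partial^2}{\partial x\,\partial v}\big(e^{i\lambda x}V_n\big)+\frac{\partial}{\partial x}\Big(\frac{e^{i\lambda x}vG_n}{i\lambda}\Big).
\]
If $\lambda=\lambda_n$ grows fast enough, both brackets tend to zero uniformly. Yet $\int_0^1f_n\,dv=|A|e^{i\lambda_nx}+o(1)$ keeps oscillating.

The obstruction is that no nonzero continuous function of $v$ is supported in $A$. The equation therefore cannot be tested on its hyperbolic phase alone. We shall see that this is the only obstruction.

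\subsection{The statement of the main results}
Write $y=(t,x)$ and $\jp{\xi}=(1+|\xi|^2)^{1/2}$. Let $\jp{D}$, $\jp{D_x}$ and $\jp{D_v}$ be the operators $(1-\Delta)^{1/2}$ in the variables $y$, $x$ and $v$. Let $H^{\ell,u}$ denote the Bessel potential spaces. By $C^\sigma$ we mean $C^{k,\alpha}$ with $k+\alpha=\sigma$ and $0<\alpha\le1$.

Throughout, $1<p<\infty$, $1\le r\le2$, the coefficients $\abf$ and $\bbf$ belong to $L^{p'}_\loc(\R)$, and $\eta\in L^{p'}(\R)$ has compact support. We put
\[
S=\{v;\ \eta(v)\neq0\},\qquad Z_\kappa=\{v;\ \bbf(v)\kappa=0\}.
\]

For $\ell\ge0$ and $1<q<\infty$, let $\TT_{\ell,q}$ be the space of bounded, compactly supported, real functions in $H^{\ell,q'}(\R)$. It is an algebra \cite{KP}, and it contains $C_c^\infty(\R)$.

\begin{definition}\label{def}
\leavevmode
\begin{enumerate}
\item For a measurable set $Z\subset\R$, $\core_{\ell,q}Z$ is the essential union of the sets $\{\phi\ne0\}$, over all $\phi\in\TT_{\ell,q}$ that vanish a.e.\ outside $Z$.
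\item $\bbf$ is \textit{$(\ell,q)$-nontransient} in $S$ if $|(S\cap Z_\kappa)\setminus\core_{\ell,q}Z_\kappa|=0$ for all $\kappa\in\R^N$.
\item $\bbf$ is \textit{$\sigma$-flat} in $S$, where $\sigma>0$, if for every $\kappa$ and a.e.\ $v\in S\cap Z_\kappa$ there is a constant $C$ such that $\kappa\cdot\bbf(w)\kappa\le C|w-v|^\sigma$ for a.e.\ $w$ near $v$.
\end{enumerate}
\end{definition}

\begin{remark}[On nontransiency]
The core of $Z$ always contains the interior of $Z$, and it equals $Z$ if $\ell=0$. If $\ell>1/q'$, the elements of $\TT_{\ell,q}$ are continuous. In this case, which includes all $\ell\geq1$, a continuous $\bbf$ is nontransient exactly when
\[
|S\cap\partial Z_\kappa|=0\quad\text{for all }\kappa\in\R^N.
\]
\end{remark}

\begin{remark}[On flatness]\label{rem.flat}
Every $\bbf\in C^\sigma_\loc$ is $\sigma$-flat. Indeed, all but countably many zeros of a $C^{k,\alpha}$ function are nonisolated, and at such a zero its Taylor polynomial of degree $k$ vanishes. For the same reason, $\bbf=\Sigma^T\Sigma$ is $\sigma$-flat if $\Sigma\in C^{\sigma/2}_\loc$.
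\end{remark}

Our probabilistic setting is that of \cite{N}. Thus $W$ is a cylindrical Wiener process over a separable Hilbert space $\mathscr H$, on a filtered probability space $\Omega$ satisfying the usual conditions. Equation \eqref{eq} is required to hold almost surely against each test function, the noise being an It\^o integral over $t\geq0$. The deterministic case is obtained by omitting the noise.

Let $\JJ$ be a nonempty finite set and $1<q_j<\infty$ for $j\in\JJ$. In all statements:
\begin{itemize}
\item $(g_{j,n})_n$ and $(h_{j,n})_n$ are relatively compact in $L^r(\Omega;L^{q_j}(\R^{1+N}\times\R))$;
\item $(\Phi_n)_n$ and the $N$ components of $(\Psi_{j,n})_n$ are predictable and relatively compact in $L^2(\Omega\times[0,\infty);HS(\mathscr H;L^2(\R^N\times\R)))$;
\item $q$ is the least of the $q_j$ and, if the noise is present, of $2$; and $s=\min\{p,q\}$.
\end{itemize}

\begin{theorem}[The critical averaging lemma]\label{thm.crit}
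Let $\ell\geq0$. Let $\Pi_j(v)$, $j\in\JJ$, be symmetric matrices, of class $W^{\ell,\infty}_\loc$ if $\ell$ is an integer, and of class $C^{\ell'}_\loc$ for some $\ell'>\ell$ otherwise. Let
\begin{align}
\Lambda_n={}&\sum_{j\in\JJ}\Big[\jp{D}\jp{D_v}^\ell g_{j,n}+\Pi_j(v):D_x^2\,\jp{D_v}^\ell h_{j,n}\Big]\nonumber\\
&+\Big[\jp{D_x}^{1/2}\jp{D_v}^\ell\Phi_n+\sum_{j\in\JJ}\dv_x\big(\Pi_j(v)\jp{D_v}^\ell\Psi_{j,n}\big)\Big]\frac{dW}{dt}.\label{src.crit}
\end{align}
Put $Z_\kappa^*=\{v\in Z_\kappa;\ \Pi_j(v)\kappa=0\text{ for all }j\}$, and assume that
\begin{equation}\label{nt}
\big|(S\cap Z_\kappa)\setminus\core_{\ell,q}Z^*_\kappa\big|=0\quad\text{for all }\kappa\in\R^N.
\end{equation}

If \eqref{nd} holds and $(f_n)$ is a bounded sequence in $L^r(\Omega;L^p(\R^{1+N}\times\R))$ of solutions to \eqref{eq}, then $(\varphi\varrho_n)$ is relatively compact in $L^r(\Omega;L^s(\R^{1+N}))$ for every $\varphi\in(L^1\cap L^\infty)(\R^{1+N})$.
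\end{theorem}

If $\ker\bbf(v)\subset\ker\Pi_j(v)$ for all $v$ and $j$, and in particular if $\Pi_j=0$, then \eqref{nt} says precisely that $\bbf$ is $(\ell,q)$-nontransient in $S$. Neither this hypothesis nor \eqref{nd} can be weakened.

\begin{theorem}[The converse]\label{thm.nec}
Let $\ell\ge0$ and $1<q<\infty$. Suppose that \eqref{nd} fails, or that $\bbf$ is not $(\ell,q)$-nontransient in $S$. Then there are deterministic functions $f_n$, uniformly bounded and supported in a fixed compact set, such that
\[
\LL f_n=\jp{D}\jp{D_v}^\ell g_n,\qquad g_n\to0\text{ in }L^q(\R^{1+N}\times\R),
\]
and no subsequence of $(\varrho_n)$ converges in $L^1_\loc$.
\end{theorem}

We next determine how much of the critical derivative must be given up when nontransiency is not assumed.

\begin{theorem}[The subcritical averaging lemma]\label{thm.sub}
Let $\bbf$ be $\sigma$-flat in $S$, as is the case if $\bbf\in C^\sigma_\loc$. Let $\ell\geq 0$ and $\ell_j\geq0$, $j\in\JJ$, and let
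\begin{equation}\label{src.sub}
\Lambda_n=\sum_{j\in\JJ}\jp{D}\jp{D_x}^{-\ell_j/\sigma}\jp{D_v}^{\ell_j}g_{j,n}+\jp{D_x}^{1/2-\ell/\sigma}\jp{D_v}^{\ell}\Phi_n\frac{dW}{dt}.
\end{equation}
If \eqref{nd} holds and $(f_n)$ is a bounded sequence in $L^r(\Omega;L^p(\R^{1+N}\times\R))$ of solutions to \eqref{eq}, then the conclusion of Theorem \ref{thm.crit} holds.
\end{theorem}

Since $(\jp{\kappa}/\jp{\xi})^\mu$ is an $L^u$-multiplier for $\mu\ge0$ and $1<u<\infty$, the sources $\jp{D}^{1-\ell/\sigma}\jp{D_v}^\ell g_n$ are included.

\begin{theorem}[Optimality of the loss]\label{thm.sharp}
Let $N=1$, $\abf(v)=v$ and $\eta=1_{[0,1]}$. For each $\sigma>0$ there is a nonnegative $\bbf\in C^\sigma(\R)$ with the following property. Whenever $0\le\mu<\ell/\sigma$ and $1<q<\infty$, there is a deterministic sequence $(f_n)$, bounded in $L^1\cap L^\infty$, such that
\[
\LL f_n=\jp{D}\jp{D_x}^{-\mu}\jp{D_v}^\ell g_n,\qquad g_n\to0\text{ in }L^q(\R^3),
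\]
and no subsequence of $(\varrho_n)$ converges in $L^1_\loc$.
\end{theorem}

Finally, we localize both averaging lemmas and let the drift depend on $y$.

\begin{theorem}[The local averaging lemma]\label{thm.local}
Let $\bbf$ and $\Lambda_n$ be as in Theorem \ref{thm.crit} or as in Theorem \ref{thm.sub}. Let $Q\subset\R^{1+N}$ be open, and let $\abf\in L^{\bar p}_\loc(Q\times\R)$ with $p'<\bar p<\infty$. Assume that
\begin{enumerate}
\item for a.e.\ $y\in Q$, condition \eqref{nd} holds with $\abf(y,\cdot)$ in place of $\abf$;
\item $(f_n)$ is bounded in $L^r(\Omega;L^p_\loc(Q\times\R))$ and solves \eqref{eq} in $Q\times\R$;
\item for each $\Theta\in C_c^\infty(Q\times\R)$, the random variables $\iint f_n\Theta\,dy\,dv$ are relatively compact in $L^r(\Omega)$.
\end{enumerate}
Then $(\varrho_n)$ is relatively compact in $L^r(\Omega;L^u_\loc(Q))$ for all $1\le u<p$. If $\abf$ does not depend on $y$, one may take $\bar p=p'$, and $u=s$ is allowed as well.
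\end{theorem}

Hypothesis (3) is automatic for deterministic sequences.

\subsection{Outline of the paper}
Section \ref{sec.global} proves the two global averaging lemmas together, and Section \ref{sec.local} proves the local one. The counterexamples are constructed in Section \ref{sec.counter}. Section \ref{sec.remarks} compares the results with earlier ones.

\section{Proof of Theorems \ref{thm.crit} and \ref{thm.sub}}\label{sec.global}

Fix an exponent $z\in(1,p]$. It will be $p$, except when the drift depends on $y$. Let $u_0$ and $u_1$ be the least and the greatest among $z$, the $q_j$ and, if the noise is present, $2$. Put
\[
\YY=L^r\big(\Omega;(L^{u_0}+L^{u_1})(\R^{1+N})\big).
\]
This space contains $L^r(\Omega;L^u)$ continuously for $u_0\le u\le u_1$. We call a sequence \textit{compact} if it is relatively compact in $\YY$. A sequence that is approximated in $\YY$, uniformly in $n$, by compact sequences is compact.

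A \textit{multiplier} is a symbol $m$ such that $m(D)$ is bounded on $L^u(\R^{1+N})$ for all $1<u<\infty$. Multipliers preserve compactness. For a subspace $M\subset\R^N$, we write $P$ and $P^\perp$ for the orthogonal projections onto $M$ and $M^\perp$.

\subsection{The stratification of the velocities}

\begin{definition}
A \textit{phase} is a pair $(K,M)$, where $K\subset S$ is compact and $M\subset\R^N$ is a subspace, with the following properties.
\begin{enumerate}
\item[(P1)] $\bbf|_K$ is continuous, and so is $\abf|_K$ if $\abf$ does not depend on $y$.
\item[(P2)] The range of $\bbf(v)$ lies in $M$ for $v\in K$, and $|K\cap Z_\kappa|=0$ for $\kappa\notin M^\perp$.
\item[(P3)] In the setting of Theorem \ref{thm.crit}: almost all of $K$ lies in $\core_{\ell,q}Z^*$, where $Z^*=\bigcap_{\kappa\in M^\perp}Z^*_\kappa$.

In the setting of Theorem \ref{thm.sub}: there is a constant $C_K\geq1$ such that
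\begin{equation}\label{flat}
|P^\perp\bbf(w)P^\perp|\le C_K\dist(w,K)^\sigma\quad\text{for a.e.\ $w$ with }\dist(w,K)<1/C_K.
\end{equation}
\end{enumerate}
\end{definition}

If $(K,M)$ is a phase, so is $(K',M)$ for every nonempty compact $K'\subset K$.

\begin{lemma}\label{lem.phase}
The functions $1_K$, where $(K,M)$ is a phase, span a dense subspace of $L^{p'}(S)$.
\end{lemma}

\begin{proof}
By exhaustion, it suffices to find a phase of positive measure inside any set $A\subset S$ of positive measure. Let $Z(M)$ be the set of $v$ for which the range of $\bbf(v)$ lies in $M$. Choose $M$ of least dimension such that $|A\cap Z(M)|>0$. If $\kappa\notin M^\perp$, then $M\cap\kappa^\perp$ has smaller dimension. Hence $A\cap Z(M)\cap Z_\kappa=A\cap Z(M\cap\kappa^\perp)$ is null. Lusin's theorem now gives a compact $K\subset A\cap Z(M)$ of positive measure satisfying (P1) and (P2).

Let $e_1,\dots,e_m$ be an orthonormal basis of $M^\perp$, so that $K\subset S\cap Z_{e_i}$ for each $i$. Under \eqref{nt}, almost all of $K$ lies in the core of each $Z^*_{e_i}$. As $\TT_{\ell,q}$ is closed under products, almost all of $K$ lies in the core of $\bigcap_iZ^*_{e_i}=Z^*$.

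If instead $\bbf$ is $\sigma$-flat, let $A_k$ be the set of $v$ such that
\[
\sum_ie_i\cdot\bbf(w)e_i\le k|w-v|^\sigma\quad\text{for a.e.\ }w\in(v-1/k,v+1/k).
\]
These sets are closed and cover almost all of $K$. Replace $K$ by some $K\cap A_k$ of positive measure. Letting $v$ run over a countable dense subset of the new $K$, we get \eqref{flat} with $C_K=k$.
\end{proof}

By H\"older's inequality and Lemma \ref{lem.phase}, it is enough to prove all three averaging lemmas for $\eta=1_K$. From now on a phase $(K,M)$ is fixed, and
\[
E(\xi)=\jp{\xi}+|P\kappa|^2.
\]
We also write $E$ for the operator $E(D)$.

\subsection{The multipliers}
We use the Marcinkiewicz theorem in the following form \cite[Corollary 5.2.5]{Gr}. If a smooth symbol satisfies $|\zeta^\alpha\partial_\zeta^\alpha m|\le B$ for $|\alpha|\le N+1$, then $m(D)$ has norm at most $C_{u,N}B$ on $L^u$ for $1<u<\infty$. Here $\zeta$ may be any system of linear coordinates on $\R^{1+N}$, because multiplier norms are invariant under invertible linear maps.

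Write $F\prec w$ if $|\zeta^\alpha\partial^\alpha_\zeta F|\le Cw$ for $|\alpha|\le N+1$. Such relations can be added and multiplied, and $F\prec|F|$ implies $1/F\prec1/|F|$ if $F$ does not vanish. Every monomial satisfies $F\prec|F|$. Moreover $\jp{\xi}^\mu\prec\jp{\xi}^\mu$ for real $\mu$, with a constant controlled by the norms of the change of coordinates and of its inverse.

\begin{lemma}\label{lem.mult}
\leavevmode
\begin{enumerate}
\item[(a)] Each of the following functions, divided by $E$, is a multiplier:
\[
\jp{\xi},\quad \xi_k,\quad (P\kappa)_k(P\kappa)_l,\quad (P\kappa)_k\jp{\xi}^{1/2},\quad (P\kappa)_k\kappa_l\jp{\kappa}^{-1/2},\quad \kappa_k\kappa_l\jp{\kappa}^{-1}.
\]
\item[(b)] Let $\abf=\abf(v)$ be continuous on $K$. For $\delta>0$ and $v\in K$, put
\[
m_{\delta,v}(\xi)=\frac{\delta E(\xi)}{L(\xi,v)+\delta E(\xi)}.
\]
For $1<u<\infty$, the operators $m_{\delta,v}(D)$ are bounded on $L^u$ uniformly in $\delta$ and $v$. For fixed $\delta$, they depend continuously on $v\in K$ in operator norm.
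\item[(c)] If in addition \eqref{nd} holds, then for every $\gamma>0$,
\[
\lim_{\delta\to0}\ \sup_{|\xi|\ge\gamma}\int_K|m_{\delta,v}(\xi)|^2\,dv=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $\tau$ and orthonormal coordinates for $\kappa$ adapted to $M\oplus M^\perp$. Then $E\prec E$, $\jp{\kappa}^\mu\prec\jp{\kappa}^\mu$, and $(P\kappa)_k\prec|P\kappa|\le E^{1/2}$. Hence each listed function is $\prec E$.

(b) Fix $v\in K$. By (P2), $\bbf(v)$ has an orthonormal basis of eigenvectors $e_k$, each lying in $M$ or in $M^\perp$. Let $\beta_k\geq0$ be the eigenvalues. In the coordinates $\zeta_0=\tau+\abf(v)\cdot\kappa$ and $\zeta_k=e_k\cdot\kappa$, we have $E\prec E$ and
\[
L+\delta E=i\zeta_0+\sum_k\beta_k\zeta_k^2+\delta E\ \prec\ |\zeta_0|+\sum_k\beta_k\zeta_k^2+\delta E\le\sqrt2\,|L+\delta E|.
\]
The constants depend only on $N$ and $\sup_K|\abf|$. Since $\delta E\le|L+\delta E|$, we obtain $m_{\delta,v}\prec1$ uniformly. Continuity follows from (a), (P1) and the identity
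\[
m_{\delta,v}-m_{\delta,w}=\delta^{-1}m_{\delta,v}\,m_{\delta,w}\,\frac{L(\cdot,w)-L(\cdot,v)}{E}.
\]

(c) Let $\delta_n\to0$ and $|\xi_n|\geq\gamma$. Along a subsequence, $\xi_n/E(\xi_n)\to\bar\xi=(\bar\tau,\bar\kappa)$ and $P\kappa_n/E(\xi_n)^{1/2}\to e\in M$. Then $|\bar\xi|+|e|^2\geq\gamma/\jp{\gamma}>0$, and $|P\bar\kappa|\le|e|$ because $E\geq1$. For $v\in K$,
\[
\frac{L(\xi_n,v)}{E(\xi_n)}\to i(\bar\tau+\abf(v)\cdot\bar\kappa)+e\cdot\bbf(v)e.
\]
If $e\ne0$, the limit is nonzero for a.e.\ $v\in K$ by (P2). If $e=0$, then $\bar\xi\neq0$ and $\bar\kappa\in M^\perp$. The limit then equals $L(\bar\xi,v)$, which is nonzero a.e.\ by \eqref{nd}. Thus $m_{\delta_n,v}(\xi_n)\to0$ for a.e.\ $v\in K$. As $|m_{\delta,v}|\le1$, dominated convergence proves (c).
\end{proof}

\subsection{The decomposition of the average}
In this subsection, $\abf=\abf(v)$ is continuous on $K$ and satisfies \eqref{nd}. By Lemma \ref{lem.mult}(a), $E^{-1}\LL$ is bounded on $L^z(\R^{1+N}\times K)$.

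Fix $\vartheta\in C_c^\infty(\R^{1+N})$ equal to $1$ on the unit ball, and let $\vartheta_\gamma=\vartheta(D/\gamma)$. Define
\[
\BB_\delta F=(1-\vartheta_\gamma)\int_Km_{\delta,v}(D)F(\cdot,v)\,dv,\qquad \GG_\delta=\delta^{-1}\BB_\delta.
\]
Since $1=m_{\delta,v}+\delta^{-1}m_{\delta,v}L/E$, every $F\in L^z(\R^{1+N}\times K)$ satisfies
\begin{equation}\label{dec}
\int_KF\,dv=\vartheta_\gamma\int_KF\,dv+\BB_\delta F+\GG_\delta\big(E^{-1}\LL F\big).
\end{equation}

\begin{proposition}\label{prop.dec}
Fix $\gamma>0$.
\begin{enumerate}
\item[(a)] The norm of $\BB_\delta:L^z(\R^{1+N}\times K)\to L^z(\R^{1+N})$ tends to $0$ with $\delta$.
\item[(b)] Let $(U_n)$ be bounded in $L^r(\Omega;L^z(\R^{1+N}\times K))$. If $(\int_{K'}U_n\,dv)$ is compact for every compact $K'\subset K$, then $(\GG_\delta U_n)$ is compact for every $\delta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z=2$, (a) follows from Plancherel's theorem, the Cauchy--Schwarz inequality and Lemma \ref{lem.mult}(c). By Lemma \ref{lem.mult}(b), $\BB_\delta$ is bounded uniformly in $\delta$ for every exponent in $(1,\infty)$. The Riesz--Thorin theorem gives (a) in general.

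For (b), cover $K$ by finitely many short closed intervals $I_i$ with disjoint interiors, and pick $v_i\in K\cap I_i$. The sequence
\[
\delta^{-1}(1-\vartheta_\gamma)\sum_im_{\delta,v_i}(D)\int_{K\cap I_i}U_n\,dv
\]
is compact. By the continuity in Lemma \ref{lem.mult}(b), it tends to $\GG_\delta U_n$, uniformly in $n$, as the lengths of the intervals tend to $0$.
\end{proof}

No derivative in $v$ has fallen on the symbol, which is why the coefficients need not be smooth. It remains to show that the equation may be integrated over the rough sets $K'$.

\subsection{The analysis of the source term}
We first deal with the noise.

\begin{lemma}\label{lem.ito}
Suppose that $|w(\kappa)|^2\le\jp{\kappa}+|P\kappa|^2$. Then $X\mapsto E^{-1}\big(w(D_x)X\frac{dW}{dt}\big)$ maps the predictable elements of $L^2(\Omega\times[0,\infty);HS(\mathscr H;L^2(\R^N)))$ boundedly into $L^2(\Omega;L^2(\R^{1+N}))$.
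\end{lemma}

\begin{proof}
Define $I_t:L^2(\R^N)\to L^2(\R^{1+N})$ by $\widehat{I_tg}(\xi)=e^{-it\tau}w(\kappa)\widehat g(\kappa)/E(\xi)$. These operators are uniformly bounded, because
\[
\int_\R E(\tau,\kappa)^{-2}\,d\tau\le\frac{C}{\jp{\kappa}+|P\kappa|^2}.
\]
Pairing with a Schwartz function shows that the distribution in question is the stochastic integral $\int_0^\infty I_tX(t)\,dW(t)$. The It\^o isometry gives the bound.
\end{proof}

The next proposition is stated so that it also serves in Section \ref{sec.local}.

\begin{proposition}\label{prop.src}
Let $\theta\equiv1$ or $\theta\in C_c^\infty(\R^{1+N})$. Suppose that
\begin{equation}\label{T}
T_n\stackrel{\text{def}}{=}\frac{\partial F_n}{\partial t}-\bbf:D_x^2F_n+R_n^0+\dv_xR_n^1=\theta\Lambda_n\quad\text{in }\R^{1+N}\times\R.
\end{equation}
Let $w_n(v)=(1+|\bbf(v)|)\|F_n(\cdot,v)\|_{L^z}+\|R^0_n(\cdot,v)\|_{L^z}+\|R^1_n(\cdot,v)\|_{L^z}$. Assume that, for $A$ ranging over the measurable subsets of any fixed bounded interval,
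\begin{equation}\label{ui}
\sup_n\Big\|\int_Aw_n\,dv\Big\|_{L^r(\Omega)}\to0\quad\text{as }|A|\to0.
\end{equation}
Then $(E^{-1}\int_KT_n\,dv)$ is compact for every phase $(K,M)$.
\end{proposition}

\begin{proof}[Proof in the setting of Theorem \ref{thm.crit}]
Let $\TT$ be the algebra of those $\phi\in\TT_{\ell,q}$ that vanish a.e.\ outside $Z^*$. On $Z^*$ we have $\bbf=P\bbf P$ and $\Pi_j=P\Pi_jP$.

\textit{Step \#1: $(E^{-1}\int\phi T_n\,dv)$ is compact for $\phi\in\TT$.}
As $\phi$ has compact support, it belongs to $H^{\ell,q_j'}$ for all $j$, and to $H^{\ell,2}$ if the noise is present. Multiplication by $\Pi_j$ is locally bounded on these spaces. The mollifications of $\phi$ converge in these spaces, and also boundedly a.e. We may therefore test \eqref{T} with $\phi$, and we find
\[
\int\phi T_n\,dv=\theta\Big(\sum_j\big[\jp{D}G_{j,n}+D_x^2:H_{j,n}\big]+\big[\jp{D_x}^{1/2}X_n+\dv_xY_n\big]\frac{dW}{dt}\Big).
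\]
Here $G_{j,n}=\int g_{j,n}\jp{D_v}^\ell\phi\,dv$ and $H_{j,n}=\int h_{j,n}\jp{D_v}^\ell(\phi\Pi_j)\,dv$ are relatively compact in $L^r(\Omega;L^{q_j})$. The processes $X_n$ and $Y_n$ are obtained likewise from $\Phi_n$ and $\Psi_{j,n}$, and are relatively compact in the space of Lemma \ref{lem.ito}. Moreover, $H_{j,n}=PH_{j,n}P$ and $Y_n=PY_n$.

The factor $\theta$ can be absorbed without changing this form. This follows from Leibniz's rule, and from the boundedness of multiplication by $\theta$ on $H^{-1,q_j}(\R^{1+N})$ and by $\theta(t,\cdot)$ on $H^{-1/2,2}(\R^N)$. Lemmas \ref{lem.mult}(a) and \ref{lem.ito} now prove the claim.

\textit{Step \#2: approximation of $1_K$.}
Fix $k\geq1$. By (P3), there is a finite sum $U$ of squares of elements of $\TT$ such that $|K\cap\{U=0\}|<1/k$. We may normalize it so that $0\le U\le1$. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to $1$ on $K$ and supported within distance $1/k$ of $K$. Put
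\[
\phi_k=\chi\cdot\big(1-(1-U)^{m}\big)\in\TT.
\]
If $m=m(k)$ is large enough, then $\phi_k\to1_K$ in $L^1$ as $k\to\infty$. Also $0\le\phi_k\le1$, and the supports are uniformly bounded.

For $v\in Z^*$, Lemma \ref{lem.mult}(a) gives $\|E^{-1}T_n(\cdot,v)\|_{L^z}\le Cw_n(v)$. Thus \eqref{ui} implies that $E^{-1}\int(\phi_k-1_K)T_n\,dv\to0$ in $\YY$, uniformly in $n$. Together with Step \#1, this completes the proof.
\end{proof}

\begin{proof}[Proof in the setting of Theorem \ref{thm.sub}]
The idea is to test the equation with a function of $v$ that concentrates on $K$ as the frequency grows.

First, $\theta\Lambda_n$ is again of the form \eqref{src.sub}. Indeed, $\jp{D}\jp{D_x}^{-\mu}L^u$ is the space of sums $G^0+\dv_yG^1$ with $G^0,G^1\in L^u_tH^{\mu,u}_x$, and multiplication by $\theta$ is bounded on it. Multiplication by $\theta(t,\cdot)$ is likewise bounded on $H^{\mu-1/2,2}(\R^N)$, uniformly in $t$. So we may assume that $T_n=\Lambda_n$.

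Let $1=\sum_{i\ge0}\psi_i(\kappa)$ be a Littlewood--Paley partition of $\R^N$, with $\jp{\kappa}\approx2^i$ on $\supp\psi_i$. For real $\mu$ and scalars $c_i$, the multiplier theorem shows that
\begin{equation}\label{lp}
\sum_ic_i\jp{\kappa}^\mu\psi_i(\kappa)\quad\text{is a multiplier of norm at most }C\sup_i2^{i\mu}|c_i|.
\end{equation}
Let $0<\ve<1/C_K$ and $d_i=\ve2^{-i/\sigma}$. Choose $\chi_i\in C_c^\infty(\R)$ with $0\le\chi_i\le1$, equal to $1$ on $K$, supported within distance $d_i$ of $K$, and such that $|\chi_i^{(k)}|\le C_kd_i^{-k}$. Then $E^{-1}\int_KT_n\,dv=(I)_n-(II)_n$, where
\[
(I)_n=\sum_i\psi_i(D_x)E^{-1}\int_\R\chi_i\Lambda_n\,dv,\qquad (II)_n=\sum_i\psi_i(D_x)E^{-1}\int_{\R\setminus K}\chi_iT_n\,dv.
\]
The sums are finite when paired with a Schwartz function whose Fourier transform has compact support, and such functions are dense.

\textit{Step \#1: $(I)_n$ is compact for each $\ve$.}
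We claim that, for any $\ell\geq0$,
\begin{equation}\label{chi}
|\jp{D_v}^\ell\chi_i(v)|\le Cd_i^{-\ell}\jp{v}^{-2}.
\end{equation}
For bounded $v$, this follows from the interpolation inequality
\[
\|\jp{D_v}^\ell\chi\|_\infty\le C\big(d^{-\ell}\|\chi\|_\infty+d^{k-\ell}\|\chi^{(k)}\|_\infty\big)\qquad(k>\ell,\ 0<d\le1).
\]
For large $v$, it follows from the rapid decay of the kernel of $\jp{D_v}^\ell$ away from the origin. By \eqref{lp} and \eqref{chi},
\[
\omega_\ell(\kappa,v)=\sum_i\jp{\kappa}^{-\ell/\sigma}\psi_i(\kappa)\,\jp{D_v}^\ell\chi_i(v)
\]
is, for each $v$, a multiplier of norm at most $C_\ve\jp{v}^{-2}$. Now
\[
(I)_n=\sum_jE^{-1}\jp{D}\int_\R\omega_{\ell_j}(D_x,v)g_{j,n}\,dv+E^{-1}\Big(\jp{D_x}^{1/2}\int_\R\omega_\ell(D_x,v)\Phi_n\,dv\,\frac{dW}{dt}\Big).
\]
By H\"older's inequality in $v$ and Lemmas \ref{lem.mult}(a) and \ref{lem.ito}, this is the image of $(g_{j,n},\Phi_n)$ under a bounded linear map into $\YY$.

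\textit{Step \#2: $(II)_n$ is small with $\ve$.}
Fix $v\notin K$. Put $d=\dist(v,K)$ and $\chi(\kappa)=\sum_i\chi_i(v)\psi_i(\kappa)$, which vanishes identically unless $d\le\ve$. If $\chi_i(v)\ne0$, then $2^id^\sigma\le1$. By \eqref{lp}, the symbols
\[
\chi,\qquad d^{\sigma/2}\jp{\kappa}^{1/2}\chi,\qquad d^\sigma\jp{\kappa}\chi
\]
are therefore multipliers, uniformly in $v$ and $\ve$. Write
\[
\kappa\cdot\bbf\kappa=P\kappa\cdot\bbf P\kappa+2P\kappa\cdot\bbf P^\perp\kappa+P^\perp\kappa\cdot\bbf P^\perp\kappa.
\]
For a.e.\ $v$ with $d\le\ve$, \eqref{flat} gives $|P^\perp\bbf P^\perp|\le Cd^\sigma$. Since $\bbf\geq0$, the Cauchy--Schwarz inequality then gives $|P\bbf P^\perp|\le C|\bbf|^{1/2}d^{\sigma/2}$. Combining these facts with Lemma \ref{lem.mult}(a), we see that $\chi(\kappa)\,\kappa\cdot\bbf(v)\kappa/E$ is a multiplier of norm at most $C(1+|\bbf(v)|)$. The other terms of $T_n$ have order at most one. Hence
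\[
\|(II)_n\|_{L^z}\le C\int_{\{0<\dist(v,K)\le\ve\}}w_n\,dv,
\]
with $C$ independent of $\ve$. The domain of integration decreases to the empty set as $\ve\to0$. By \eqref{ui}, $(II)_n\to0$ in $\YY$ uniformly in $n$.
\end{proof}

\subsection{The conclusion of the proof}
Take $z=p$, so that $u_0=s$. Apply Proposition \ref{prop.src} with $\theta\equiv1$, $F_n=f_n$, $R_n^0=0$ and $R^1_n=\abf f_n$. Condition \eqref{ui} holds because
\[
\int_Aw_n\,dv\le\big\|1+|\abf|+|\bbf|\big\|_{L^{p'}(A)}\|f_n\|_{L^p}.
\]
Every compact $K'\subset K$ defines a phase, so $U_n=E^{-1}\LL f_n$ satisfies the hypothesis of Proposition \ref{prop.dec}(b). By \eqref{dec} and Proposition \ref{prop.dec}, the sequence $(1-\vartheta_\gamma)\int_Kf_n\,dv$ is compact for each $\gamma>0$.

Multiplication by $\varphi$ maps both $\YY$ and $L^r(\Omega;L^\infty)$ boundedly into $L^r(\Omega;L^s)$. Finally, by Young's inequality,
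\[
\Big\|\vartheta_\gamma\int_Kf_n\,dv\Big\|_{L^\infty}\le C\gamma^{(N+1)/p}\|f_n\|_{L^p}.
\]
Letting $\gamma\to0$, we conclude that $(\varphi\int_Kf_n\,dv)$ is relatively compact in $L^r(\Omega;L^s)$. By Lemma \ref{lem.phase}, this proves Theorems \ref{thm.crit} and \ref{thm.sub}. \qed

\section{Proof of Theorem \ref{thm.local}}\label{sec.local}

Put $1/z=1/p+1/\bar p$ if $\abf$ depends on $y$, and $z=p$ if it does not. Fix a phase $(K,M)$, and take $\gamma=1$.

\textit{Step \#1: a consequence of hypothesis (3).}
Let $Q'\Subset Q$, and let $\mathcal K:L^p(Q'\times K)\to L^z(\R^{1+N})$ be a compact operator. Then $(\mathcal Kf_n)$ is compact. Indeed, $\mathcal K$ is a norm limit of operators of finite rank. These are built from finitely many functionals $f\mapsto\iint f\Theta$ with $\Theta\in L^{p'}(Q'\times K)$, and (3) extends to such $\Theta$ by density.

We also recall that convolution with an $L^1$ kernel is a compact operator from $L^z(Q')$ to $L^z(\R^{1+N})$, by the Kolmogorov--Riesz criterion. This applies to $\vartheta_1$ and to $\jp{D}^{-1/2}$.

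\textit{Step \#2: localization.}
Let $\theta\in C_c^\infty(Q)$ and $F_n=\theta f_n$. Then $\LL F_n-C_n=\theta\Lambda_n$, where
\[
C_n=\Big(\frac{\partial\theta}{\partial t}+\abf\cdot\nabla_x\theta+\bbf:D_x^2\theta\Big)f_n-2\dv_x(f_n\bbf\nabla_x\theta).
\]
This equation has the form \eqref{T}, and \eqref{ui} holds by H\"older's inequality, since $z>1$.

For $v\in K$ we have $\bbf\nabla_x\theta\in M$. By Lemma \ref{lem.mult}(a), both $E^{-1}$ and $E^{-1}P\nabla_x$ are products of $\jp{D}^{-1/2}$ and a multiplier. Step \#1 therefore shows that $E^{-1}\int_{K'}C_n\,dv$ is compact for each compact $K'\subset K$. Using Proposition \ref{prop.src}, and Step \#1 once more, we find that
\begin{equation}\label{loc}
\int_{K'}E^{-1}\LL F_n\,dv\quad\text{and}\quad\vartheta_1\int_{K'}F_n\,dv\quad\text{are compact.}
\end{equation}
Moreover, $E^{-1}\LL F_n$ is bounded in $L^r(\Omega;L^z(\R^{1+N}\times K))$.

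If $\abf$ does not depend on $y$, then \eqref{dec}, \eqref{loc} and Proposition \ref{prop.dec} show that $\theta\int_Kf_n\,dv$ is compact. This gives relative compactness in $L^r(\Omega;L^s_\loc(Q))$, and we may pass to Step \#5.

\textit{Step \#3: freezing the drift.}
Let $Q_0\Subset Q$ be open and $\ve>0$. Almost every $y_0\in Q_0$ satisfies hypothesis (1) and
\begin{equation}\label{leb}
\|\abf-\abf_0\|_{L^{\bar p}(B\times K)}=o\big(|B|^{1/\bar p}\big),\qquad\abf_0=\abf(y_0,\cdot),
\end{equation}
as the ball $B$ centered at $y_0$ shrinks. This is Lebesgue's differentiation theorem for functions with values in $L^{\bar p}(K)$. Fix such a point, and make the following choices in order.
\begin{itemize}
\item Choose a compact $K_0\subset K$ on which $\abf_0$ is continuous, with $|K\setminus K_0|\le\ve^{p'}$. Let $\LL_0$, $\BB_\delta$ and $\GG_\delta$ be the operators associated with $\abf_0$ and $(K_0,M)$.
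\item Choose $\delta$ such that $\|\BB_\delta\|\le\ve$, using Proposition \ref{prop.dec}(a).
\item Let $B\subset Q_0$ be any ball centered at $y_0$ that is small enough to have $\|\GG_\delta\|\,\|\abf-\abf_0\|_{L^{\bar p}(B\times K)}\le\ve|B|^{1/\bar p}$, using \eqref{leb}.
\item Choose $\theta\in C_c^\infty(B)$ with $0\le\theta\le1$ and $|B\cap\{\theta\ne1\}|\le\ve^{p'}|B|$.
\end{itemize}
We have $\LL_0F_n=\LL F_n+\dv_x((\abf_0-\abf)F_n)$. Hence \eqref{dec} gives $\int_Kf_n\,dv=c_n+e_n$ on $B$, where
\begin{align*}
c_n&=\vartheta_1\int_{K_0}F_n\,dv+\GG_\delta(E^{-1}\LL F_n),\\
e_n&=(1-\theta)\int_Kf_n\,dv+\int_{K\setminus K_0}F_n\,dv+\BB_\delta F_n+\GG_\delta E^{-1}\dv_x\big((\abf_0-\abf)F_n\big).
\end{align*}
The sequence $(c_n)$ is compact by \eqref{loc} and Proposition \ref{prop.dec}(b).

The last two terms of $e_n$ have $L^z$ norm at most $C\ve|B|^{1/\bar p}\|f_n\|_{L^p(B\times K)}$. Note that $1/z'+1/\bar p=1/p'$. Applying H\"older's inequality to all four terms, we get
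\begin{equation}\label{err}
\|e_n\|_{L^1(B)}\le C\ve|B|^{1/p'}\|f_n\|_{L^p(B\times K)}\quad\text{almost surely,}
\end{equation}
with $C$ independent of $\ve$, $y_0$ and $B$.

\textit{Step \#4: covering.}
By Vitali's theorem, finitely many disjoint balls as in Step \#3 cover all of $Q_0$ except a set of measure at most $\ve^{p'}$. Sum \eqref{err} over these balls, and use H\"older's inequality both for the sum and on the uncovered set. It follows that $\int_Kf_n\,dv$ differs from a relatively compact sequence in $L^r(\Omega;L^1(Q_0))$ by a term whose $L^1(Q_0)$ norm is at most
\[
C\ve\,(1+|Q_0|^{1/p'})\|f_n\|_{L^p(Q_0\times K)}.
\]
As $\ve$ is arbitrary, $\int_Kf_n\,dv$ is relatively compact in $L^r(\Omega;L^1(Q_0))$.

\textit{Step \#5: conclusion.}
Lemma \ref{lem.phase} transfers the compactness to $(\varrho_n)$. Since $(\varrho_n)$ is bounded in $L^r(\Omega;L^p_\loc(Q))$, interpolation gives every exponent $u<p$. \qed

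\section{Proof of Theorems \ref{thm.nec} and \ref{thm.sharp}}\label{sec.counter}

\subsection{Proof of Theorem \ref{thm.nec}}
We first choose $\xi_0=(\tau,\kappa)\ne0$ and a set $A\subset S\cap Z_\kappa$ of positive measure.
\begin{itemize}
\item If \eqref{nd} fails, choose them so that $L(\xi_0,\cdot)=0$ on $A$.
\item Otherwise, choose $\kappa$ and $A$ so that $A$ is disjoint from $\core_{\ell,q}Z_\kappa$, and take $\tau=0$. Here $\kappa\neq0$, because $Z_0=\R$.
\end{itemize}
Shrinking $A$, we may assume that $\abf$ and $\bbf$ are bounded on $A$ and that $\int_A\eta\,dv\ne0$. Put $\alpha=\tau+\abf\cdot\kappa$ and $\beta=\kappa\cdot\bbf\kappa$. Fix a bounded open interval $I\supset\supp\eta$. Let $\mathcal V$ be the space of bounded real functions $G$ that vanish outside $I$ and are such that $\abf$ and $\bbf$ are bounded on $\{G\neq0\}$.

\textit{Step \#1: there are $G_n\in\mathcal V$ with $\beta G_n\to\alpha1_A$ in $H^{-\ell,q}(\R)$.}
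In the first case $\alpha1_A=0$, and we take $G_n=0$. In the second case, let $\phi\in H^{\ell,q'}$ annihilate $\beta\mathcal V$. Then $\phi=0$ a.e.\ on $I\setminus Z_\kappa$. Let $\chi\in C_c^\infty(I)$ equal $1$ on $S$.

If $\ell>1/q'$, then $\phi$ is bounded, so $\chi\phi\in\TT_{\ell,q}$. If $\ell\le1/q'<1$, then $\chi\arctan\phi\in\TT_{\ell,q}$. This is because $H^{\ell,q'}$ is stable under composition with Lipschitz functions vanishing at $0$, by its characterization through first differences \cite{St}. In either case the function obtained vanishes a.e.\ outside $Z_\kappa$, and hence a.e.\ on $A$, by the definition of the core. So $\phi$ annihilates $\alpha1_A$, and the Hahn--Banach theorem proves the claim.

\textit{Step \#2: the solutions.}
Fix a nonzero real $\theta\in C_c^\infty(\R^{1+N})$. For $\lambda\geq1$, put
\[
f_n=\theta(y)\,e^{i\lambda\xi_0\cdot y}F_n(v),\qquad F_n=1_A-i\lambda^{-1}G_n.
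\]
Since $\bbf\kappa=0$ on $A$, a direct computation gives
\[
\LL f_n=e^{i\lambda\xi_0\cdot y}\Big[i\lambda\theta\,(\alpha1_A-\beta G_n)+\theta\alpha G_n-2G_n\,\bbf\kappa\cdot\nabla_x\theta+F_n\LL\theta\Big].
\]
For any $\Theta\in C_c^\infty(\R^{1+N})$ we have
\[
i\lambda|\xi_0|^2e^{i\lambda\xi_0\cdot y}\Theta=\xi_0\cdot\nabla(e^{i\lambda\xi_0\cdot y}\Theta)-e^{i\lambda\xi_0\cdot y}\xi_0\cdot\nabla\Theta,
\]
and hence $\|\jp{D}^{-1}(e^{i\lambda\xi_0\cdot y}\Theta)\|_{L^q}\le C/\lambda$. So $g_n=\jp{D}^{-1}\jp{D_v}^{-\ell}\LL f_n$ satisfies
\[
\|g_n\|_{L^q}\le C\|\alpha1_A-\beta G_n\|_{H^{-\ell,q}}+C_n/\lambda,
\]
with $C_n$ independent of $\lambda$. Choose $\lambda=\lambda_n\geq n(1+C_n+\|G_n\|_\infty)$, and take real parts. Then $g_n\to0$ in $L^q$, the $f_n$ are uniformly bounded, and
\[
\varrho_n=\theta(y)\cos(\lambda_n\xi_0\cdot y)\int_A\eta\,dv+o(1)\quad\text{uniformly in }y.
\]
This sequence tends weakly to $0$, while its $L^1$ norm has a positive limit. \qed

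\subsection{Proof of Theorem \ref{thm.sharp}}
\textit{Step \#1: the diffusion coefficient.}
For $n\geq1$, put $d_n=2^{-n}$ and $\ve_n=(n+4)^{-2}$, so that $\sum\ve_n<1/4$. Let $\mathcal D_n$ be the family of dyadic subintervals of $[0,1]$ of length $d_n$. For $I\in\mathcal D_n$, let $c_I$ be its center and $I'$ the concentric interval of length $\ve_nd_n/2$. Fix a nonnegative $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$, and define
\[
\bbf(v)=\sum_{n\geq1}\ve_n(\ve_nd_n)^\sigma\sum_{I\in\mathcal D_n}\chi\Big(\frac{v-c_I}{\ve_nd_n}\Big).
\]
The $n$th term has $C^\sigma$ norm $O(\ve_n)$, so $\bbf\in C^\sigma$. The set $A=[0,1]\cap\{\bbf=0\}$ has measure at least $3/4$. Moreover,
\begin{equation}\label{low}
\bbf\geq\ve_n^{1+\sigma}d_n^\sigma\quad\text{on }I',\text{ for all }I\in\mathcal D_n.
\end{equation}

\textit{Step \#2: matching moments.}
Fix an integer $k>\ell$, and let $\nu\in\{0,1\}$. Let $U_n^\nu$ vanish outside the intervals $I'$, $I\in\mathcal D_n$. On each $I'$, let it be the polynomial of degree less than $k$ for which
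\[
R^\nu_n=v^\nu1_A-U_n^\nu
\]
is orthogonal on $I$ to all polynomials of degree less than $k$. Rescaling $I'$ to unit length shows that $|U^\nu_n|\le C\ve_n^{-k}$.

The $k$-fold primitive of $R_n^\nu1_I$ is supported in $I$ and bounded by $C\ve_n^{-k}d_n^k$. Hence $\|R_n^\nu\|_{H^{-k,q}}\le C\ve_n^{-k}d_n^k$. Interpolating with the bound $\|R_n^\nu\|_{L^q}\le C\ve_n^{-k}$, we get
\begin{equation}\label{R}
\|R_n^\nu\|_{H^{-\ell,q}}\le C\ve_n^{-k}d_n^\ell.
\end{equation}

\textit{Step \#3: the solutions.}
Choose $\sigma'>\sigma$ with $\mu\sigma'<\ell$, and put $\lambda_n=d_n^{-\sigma'}$ and $\xi_n=(0,\lambda_n)$. Let $\theta\neq0$ be a real Schwartz function on $\R^2$ whose Fourier transform is supported in the unit ball. For large $n$, define $f_n$ through its Fourier transform in $y$:
\[
\widehat{f_n}(\xi,v)=\widehat\theta(\xi-\xi_n)\Big[1_A(v)-i\,\frac{\tau U_n^0(v)+\kappa U_n^1(v)}{L(\xi,v)}\Big].
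\]
The quotient is taken to be $0$ outside the intervals $I'$.

For $v\in I'$ and $|\xi-\xi_n|\le1$, \eqref{low} gives $|L|\geq\bbf\lambda_n^2/4\geq1$. All $\xi$-derivatives of $L$ of positive order are then bounded by $C(1+\bbf\lambda_n)\le C|L|$. So the quotient and each of its $\xi$-derivatives are bounded by
\[
\frac{C\ve_n^{-k}}{\bbf\lambda_n}\le C\ve_n^{-k-1-\sigma}d_n^{\sigma'-\sigma}\to0.
\]
Therefore $e^{-i\lambda_nx}f_n-\theta1_A\to0$ in the Schwartz space of $\R^2_y$, uniformly in $v$. Also, $f_n$ vanishes for $v\notin[0,1]$.

Since $L=i(\tau+v\kappa)$ on $A$, we have
\[
L\widehat{f_n}=i\widehat\theta(\xi-\xi_n)(\tau R^0_n+\kappa R_n^1).
\]
For $|\xi-\xi_n|\le1$, all derivatives of $\tau\jp{\kappa}^\mu/\jp{\xi}$ and $\kappa\jp{\kappa}^\mu/\jp{\xi}$ are $O(\lambda_n^\mu)$. By \eqref{R}, the function $g_n=\jp{D}^{-1}\jp{D_x}^\mu\jp{D_v}^{-\ell}\LL f_n$ satisfies
\[
\|g_n\|_{L^q}\le C\ve_n^{-k}d_n^{\ell-\mu\sigma'}\to0.
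\]
Taking real parts, we obtain $\varrho_n=|A|\,\theta(y)\cos(\lambda_nx)+o(1)$ uniformly. No subsequence converges in $L^1_\loc$. \qed

\section{Last remarks}\label{sec.remarks}

\begin{remark}[Comparison with the work of \textsc{Nariyoshi}]
Theorem \ref{thm.crit} contains both global theorems of \cite{N}. Let $M$ be the subspace appearing there, and let $P_M$ be the projection onto it.

In the ``two-phase'' theorem our matrices $\Pi_j$ are scalar multiples of $P_M$ supported in $\supp\bbf$. In the ``single-phase'' theorem they equal $P_M$. In both cases $Z_\kappa^*=\R$ for $\kappa\in M^\perp$. For $\kappa\notin M^\perp$, in the first case $Z_\kappa=\{\bbf=0\}$ and its interior lies in $Z^*_\kappa$. In the second case $S\cap Z_\kappa$ is null. So \eqref{nt} and \eqref{nd} follow from his hypotheses.

For the smooth coefficient vanishing on a Cantor set of positive measure, proposed at the end of \cite{N}, Theorem \ref{thm.nec} shows that the critical lemma fails whenever $\ell>1/q'$.
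\end{remark}

\begin{remark}[On the statement of \textsc{Lions--Perthame--Tadmor}]
Consider the assertion that smoothness of the coefficients and \eqref{nd} imply compactness for sources $\jp{D}\jp{D_v}^\ell g_n$. This is the second-order lemma of \cite{LPT}, as we understand it from its description in \cite[Section 6]{N}. The assertion is false for every $\ell>0$ and $1<q<\infty$.

Indeed, the coefficient of Theorem \ref{thm.sharp} is not $(\ell,q)$-nontransient in $[0,1]$, as one sees by taking $\mu=0$ and comparing with Theorem \ref{thm.crit}. This property depends only on its zero set. That set is closed, so it is also the zero set of a smooth nonnegative function, to which Theorem \ref{thm.nec} applies.

On the other hand, a smooth $\bbf$ is $\sigma$-flat for all $\sigma$. By Theorem \ref{thm.sub}, the assertion becomes true, for all $\ell$, once $\jp{D}$ is replaced by $\jp{D}^{1-\ve}$ with any $\ve>0$. Our counterexamples concern the linear equation \eqref{eq}; we do not claim that they arise from entropy solutions.
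\end{remark}

\begin{remark}[Comparison with the work of \textsc{Erceg--Mi\v sur--Mitrovi\'c}]
The main theorem of \cite{EMM} assumes $\bbf=\Sigma^T\Sigma$ with $\Sigma$ Lipschitz, and allows half a derivative in the term carrying $\partial_v$. A variant there assumes $\bbf$ Lipschitz and allows none. By Remark \ref{rem.flat}, these correspond to $(\sigma,\ell)=(2,1)$ and $(1,1)$ in \eqref{src.sub}. For evolution equations, Theorem \ref{thm.local} extends them to all $\sigma$ and $\ell$, to $1<p\le2$, and to stochastic sources. Theorem \ref{thm.sharp} shows that both of their exponents are optimal. (The results of \cite{EMM} do not single out a time variable, whereas ours do.)
\end{remark}

\begin{remark}[On small values of $\ell$]
For $\ell<1/q'$, a nowhere dense zero set may well be nontransient. Let $N=1$, and let $\{\bbf>0\}$ be a disjoint union of intervals $I_k\subset[0,1]$ with $\sum|I_k|^{1/q'-\ell}<\infty$. Since $\|1_{I_k}\|_{H^{\ell,q'}}\le C|I_k|^{1/q'-\ell}$, the indicator of $\{\bbf=0\}$ belongs locally to $H^{\ell,q'}$. That set is therefore its own core. The question of which sets support nonzero Sobolev functions is classical in potential theory; see \textsc{D. P. Hewett--A. Moiola} \cite{HM} and the references there.
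\end{remark}

\begin{remark}[What is not covered]
We do not treat $p=1$ or diffusion matrices depending on $(t,x)$, and our conclusions are qualitative. Compactness for heterogeneous diffusions, under an additional assumption on the solutions, is studied in \cite{EM}.
\end{remark}

\end{document}
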